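\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the approximation theorem\\
for the integrated density of states on sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schumacher and Schwarzenberger proved that eigenvalue counting functions
converge along sofic approximations, for deterministic and random operators
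which may be unbounded and of infinite range. We give a short and elementary
proof of their theorem. One identity shows that the resolvent equation has at
most one square summable solution, and weak compactness then forces the finite
volume Green functions to converge. The proof needs weaker moment assumptions
and removes the logarithmic bound on the range of the random approximations.
\end{abstract}

\section{Introduction}

The \emph{integrated density of states} (IDS) of an operator on a group counts
the states per site below a given energy. It can be approached through the
eigenvalues of large finite matrices, or through a diagonal entry of a spectral
projection of the operator itself. This leaves two things to be proved:
\begin{enumerate}[(a)]
\item the normalized eigenvalue counting functions converge;
\item their limit is the expectation of that diagonal entry
(the \emph{Pastur--Shubin formula}).
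\end{enumerate}

The problem goes back to Pastur and Shubin. For residually finite groups and
bounded operators it was treated by L\"uck \cite{Lu}. Schumacher and
Schwarzenberger \cite{SS} settled it on all finitely generated sofic groups,
allowing unbounded operators of infinite range. Their result has three parts:
convergence for deterministic operators, and convergence in mean and almost
surely for random Hamiltonians \cite[Theorems 2.4, 3.5 and 3.8]{SS}. Related
theorems hold for finite range operators on locally convergent graphs, see
\cite{BL,Bo17,Bo25}, and for bounded operators driven by dependent processes
\cite{DPS}.

This paper proves all three parts. The shortest proof we can assemble from the
literature has three stages, and we compare ours with it stage by stage.

\emph{Self-adjointness.} In \cite{SS} this is shown by the method of Pastur and
Figotin \cite{PF}, with two truncations and an estimate for products of random
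operators. The alternative, used for unimodular graphs in
\cite[Proposition 2.2]{Bo17}, is to construct a finite von Neumann algebra and
invoke the theory of affiliated operators \cite{Ne}. We replace both by the
identity \eqref{eq:current}. It writes the diagonal of the projection onto a
deficiency space as the divergence of a stationary antisymmetric current, and
such a divergence has mean zero. This is the main simplification. The
underlying symmetry is the mass transport principle \cite{AL}, or equivalently
the fact that a product of two Hermitian operators has real trace. We know of
no reference for this use of it.

\emph{Convergence in mean.} Deducing convergence of resolvents from a local
coupling is an idea of Bordenave and Lelarge \cite{BL} and of Bordenave, Caputo
and Chafa\"i \cite{BCC}, and we follow it. Our Lemma~\ref{la:limit} is a weak
form of the standard criterion \cite[Theorem VIII.25(a)]{RS}, proved by
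compactness. We apply it to each realization separately. This makes the
exceptional sets, the measurable selection theorem and the moment estimates of
\cite{SS} unnecessary, and it yields measurability of the limit at no cost.

\emph{Concentration.} The proof in \cite{SS} uses a rank inequality for
counting functions and McDiarmid's inequality, and it restricts the range of
the $r$-th approximation to order $\ln r$. We apply the usual martingale
argument of random matrix theory \cite{BS} to the trace of the resolvent and
keep track of variances, as in the inequalities of Bernstein and Freedman
\cite{Fr}. The restriction then disappears.

After fixing notation, we treat deterministic operators in
Section~\ref{sec:det}. The three stages above occupy
Sections~\ref{sec:esa}--\ref{sec:as}, and Section~\ref{sec:ex} gives two
examples. No result of \cite{SS} is used. Beyond basic Hilbert space theory and
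probability, we quote only the continuity theorem for Stieltjes transforms.

\subsection{Setting and notation}

Let $G$ be a group with a finite symmetric generating set $S$. Its Cayley graph
has an edge from $x$ to $y$, labeled $xy^{-1}$, whenever $xy^{-1}\in S$.
Distances ignore the direction of edges. We write $B_t$ for the ball of radius
$t$ around $\id\in G$, and $B_t(v)$ for the ball around a vertex $v$ of a
finite graph.

\begin{Definition}[cf.\ \cite{We}]
The group $G$ is \emph{sofic} if there are finite directed graphs $(V_r,E_r)$,
$r\in\NN$, with edges labeled by $S$, and sets $V_r^{(0)}\subseteq V_r$, such
that
\begin{enumerate}[({S}1)]
\item for each $v\in V_r^{(0)}$ there is an isomorphism of labeled graphs
$\psi_v\colon B_r(v)\to B_r$ with $\psi_v(v)=\id$;
\item $|V_r^{(0)}|\ge(1-\varepsilon(r))|V_r|$, where $\varepsilon(r)\to0$.
\end{enumerate}
\end{Definition}

We fix such graphs, and any function $\rho=\rho(r)$ with
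\begin{equation}\label{eq:rho}
\rho(r)\le r/3,\qquad \rho(r)\to\infty .
\end{equation}
Only large $r$ matter, so we may assume $\rho\ge0$ and $V_r^{(0)}\ne\emptyset$.
A pair $\{x,y\}\subseteq V_r$, where $x=y$ is allowed, is \emph{admissible} if
it lies in $B_\rho(w)$ for some $w\in V_r^{(0)}$. We then put
$g_r(x,y):=\psi_w(x)\psi_w(y)^{-1}$. The following observation, also made in
\cite{SS}, shows that the choice of $w$ is irrelevant.

\begin{Lemma}\label{la:chart}
Let $v\in V_r^{(0)}$ and $x\in B_\rho(v)$. If $\{x,y\}$ is admissible, then
$y\in B_r(v)$ and $g_r(x,y)=\psi_v(x)\psi_v(y)^{-1}$.
\end{Lemma}
\begin{proof}
Join $x$ to $y$ through $w$ by a path of length at most $2\rho$ in $B_\rho(w)$.
This path also lies in $B_{3\rho}(v)\subseteq B_r(v)$. Multiply its labels,
inverting those of edges traversed backwards. By (S1) the product equals both
$\psi_w(x)\psi_w(y)^{-1}$ and $\psi_v(x)\psi_v(y)^{-1}$.
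\end{proof}

Scalar products are linear in the second argument, and $D_0\subseteq\ell^2(G)$
is the space of finitely supported functions. For a self-adjoint operator $H$
on an $\ell^2$-space and a complex number $z$ with $\eta:=\Im z>0$ we write
\[
R_H(x):=\langle\delta_x,(H-z)^{-1}\delta_x\rangle,
\qquad\text{so that}\quad |R_H(x)|\le\|(H-z)^{-1}\|\le1/\eta .
\]
The \emph{Stieltjes transform} of a probability distribution function $N$ is
$\int(t-z)^{-1}\,dN(t)$. The \emph{continuity theorem}
\cite[Theorem 2.4.4]{AGZ} says the following. If $N_r$ and $N$ are probability
distribution functions, and the transforms of $N_r$ converge to that of $N$ on
the upper half plane, then $N_r(\lambda)\to N(\lambda)$ wherever $N$ is
continuous. A dense set of $z$ suffices, because the derivative of each
transform is bounded by $\eta^{-2}$.

\section{Approximation of deterministic operators}\label{sec:det}

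Let $A$ be self-adjoint on $\ell^2(G)$ with core $D_0$, and suppose that its
matrix $a(x,y):=\langle\delta_x,A\delta_y\rangle$ satisfies $a(xg,yg)=a(x,y)$
for all $x,y,g\in G$. Define a Hermitian matrix $A_r$ on $V_r$ by
\[
a_r(x,y):=\begin{cases}
a(g_r(x,y),\id)&\text{if $\{x,y\}$ is admissible,}\\
0&\text{otherwise.}
\end{cases}
\]
For $\rho(r)=r/3$ this is the matrix of \cite[Section 2]{SS}. The normalized
eigenvalue counting function and the spectral distribution function are
\begin{equation}\label{eq:N}
N_r(\lambda):=\frac{\Tr\chi_{(-\infty,\lambda]}(A_r)}{|V_r|},\qquad
N(\lambda):=\langle\delta_\id,\chi_{(-\infty,\lambda]}(A)\delta_\id\rangle .
\end{equation}
Their Stieltjes transforms are $|V_r|^{-1}\sum_{v\in V_r}R_{A_r}(v)$ and
$R_A(\id)$.

\begin{Theorem}\label{thm:det}
If $N$ is continuous at $\lambda$, then $N_r(\lambda)\to N(\lambda)$.
\end{Theorem}

The proof rests on a lemma which will serve in the random case as well.

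\begin{Lemma}\label{la:limit}
Let $H$ be self-adjoint on $\ell^2(G)$ with core $D_0$ and matrix $h$. Let
$H_r=(h_r(x,y))$ be a Hermitian matrix indexed by a finite set containing
$B_r$. Suppose that for each $x\in G$ the row $h_r(x,\cdot)$ is supported in
$B_r$ for large $r$ and, extended by zero, converges to $h(x,\cdot)$ in
$\ell^2(G)$. Then $R_{H_r}(\id)\to R_H(\id)$.
\end{Lemma}
\begin{proof}
Let $u_r\in\ell^2(G)$ agree with $(H_r-z)^{-1}\delta_\id$ on $B_r$ and vanish
elsewhere. Then $\|u_r\|\le1/\eta$, and for each $x\in G$ and all large $r$,
\[
\sum_{y\in B_r}h_r(x,y)u_r(y)=zu_r(x)+\delta_\id(x).
\]
The rows converge in norm, so every weak subsequential limit $u$ of $(u_r)$
satisfies $\langle H\delta_x,u\rangle=\langle\delta_x,zu+\delta_\id\rangle$ for
all $x$. As $D_0$ is a core, $u$ lies in the domain of $H^*=H$ and
$(H-z)u=\delta_\id$. This determines $u$, so $u_r\to(H-z)^{-1}\delta_\id$
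weakly. Evaluate at $\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take any sequence $v_r\in V_r^{(0)}$ and identify $B_r(v_r)$ with $B_r$ through
$\psi_{v_r}$. Let $x\in B_\rho$. By Lemma~\ref{la:chart}, the row
$a_r(x,\cdot)$ is supported in $B_r$ and arises from $a(x,\cdot)\in\ell^2(G)$
by setting some entries to zero. All entries with $y\in B_\rho$ are kept. Hence
Lemma~\ref{la:limit} gives $R_{A_r}(v_r)\to R_A(\id)$. By (S2),
\begin{equation}\label{eq:avg}
\Bigl|\frac1{|V_r|}\sum_{v\in V_r}R_{A_r}(v)-R_A(\id)\Bigr|
\le\max_{v\in V_r^{(0)}}\bigl|R_{A_r}(v)-R_A(\id)\bigr|
+\frac{2\varepsilon(r)}\eta .
\end{equation}
Choosing $v_r$ to attain the maximum shows that the right side tends to zero.
The continuity theorem finishes the proof.
\end{proof}

\section{Approximation of random operators}

For a random matrix we must first show that it defines a self-adjoint operator
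with core $D_0$. After that we prove convergence in mean, and then almost
surely.

\subsection{Self-adjointness on countable groups}\label{sec:esa}

\begin{Proposition}\label{pr:esa}
Let $G$ be a countable group and $(a(x,y))_{x,y\in G}$ a random Hermitian
matrix which has the same law as $(a(xg,yg))_{x,y\in G}$ for every $g\in G$.
Assume
\begin{equation}\label{eq:row}
\EE\Bigl[\Bigl(\sum_{y\ne\id}|a(\id,y)|^2\Bigr)^{1/2}\Bigr]<\infty .
\end{equation}
Then the operator $(\tilde Af)(x):=\sum_ya(x,y)f(y)$ with domain $D_0$ is
almost surely essentially self-adjoint.
\end{Proposition}
\begin{proof}
Almost surely all rows and columns are square summable, so $\tilde A$ is a
symmetric operator in $\ell^2(G)$. Let $z=\pm i$, and let $P=(p(x,y))$ be the
orthogonal projection onto $((\tilde A-\bar z)D_0)^\perp$. We have to show that
$P=0$ almost surely.

We have $\langle f,Pf\rangle=\inf_\varphi\|f-(\tilde A-\bar z)\varphi\|^2$,
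where $\varphi$ runs through the countably many elements of $D_0$ with values
in $\mathbb Q+i\mathbb Q$. By polarization $p$ is a measurable function of $a$,
and translating $a$ translates $p$. Thus $p$ and the current
\[
J(x,y):=\Im\bigl(a(x,y)p(y,x)\bigr)
\]
have translation invariant laws. Since $a$ and $p$ are Hermitian,
$J(x,y)=-J(y,x)$. The imaginary part of the equation
$\langle(\tilde A-\bar z)\delta_\id,P\delta_\id\rangle=0$ reads
\begin{equation}\label{eq:current}
(\Im z)\,p(\id,\id)=\sum_{y\ne\id}J(\id,y).
\end{equation}
By Cauchy--Schwarz, $\|P\delta_\id\|\le1$ and \eqref{eq:row}, we have
$\sum_{y\ne\id}\EE|J(\id,y)|<\infty$. Moreover
\[
\EE J(\id,y)=\EE J(y^{-1},\id)=-\EE J(\id,y^{-1}).
\]
Summing over $y$ shows that the right side of \eqref{eq:current} has mean zero.
Therefore $\EE\|P\delta_x\|^2=\EE p(x,x)=\EE p(\id,\id)=0$ for every $x\in G$.
\end{proof}

\begin{Remark}
The proposition applies to nonrandom matrices too. So in Section~\ref{sec:det}
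it is enough to assume that $D_0$ lies in the domain of $A$.
\end{Remark}

We now introduce the random Hamiltonians. Fix $\alpha\in\RR$. Let
$X_{\{x,y\}}$ be independent real random variables, indexed by the subsets of
$G$ with one or two elements, such that $X_{\{x,y\}}$ and $X_{\{xg,yg\}}$ always
have the same law. We assume
\begin{equation}\label{eq:mom}
\sigma:=\sum_{y\ne\id}\EE X_{\{\id,y\}}^2<\infty,
\qquad\text{and, if }\alpha\ne0,\qquad
\sum_{y}|X_{\{\id,y\}}|<\infty\ \text{ a.s.}
\end{equation}
Both conditions follow from the hypothesis
$\EE[(\sum_y|X_{\{\id,y\}}|)^2]<\infty$ of \cite{SS}. Put
\begin{equation}\label{eq:ham}
a(x,y):=X_{\{x,y\}}-\alpha\,\delta_x(y)\sum_{w\ne x}X_{\{x,w\}} .
\end{equation}
Here and below, terms with a factor $\alpha$ are omitted if $\alpha=0$.
Proposition~\ref{pr:esa} applies, so the closure $A$ of $\tilde A$ is almost
surely self-adjoint with core $D_0$. On the exceptional null set we let $A$ be
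the identity. We call $A$ a \emph{random Hamiltonian}.

\subsection{Convergence in mean}\label{sec:mean}

Let $G$ be sofic again and $A$ a random Hamiltonian. Give the admissible pairs
in $V_r$ independent weights $X^r_{\{x,y\}}$ with the law of
$X_{\{g_r(x,y),\id\}}$. The order of $x$ and $y$ does not matter, since
$\{g^{-1},\id\}$ is a translate of $\{\id,g\}$. All other pairs get weight
zero. Define $A_r$ on $V_r$ by formula \eqref{eq:ham} with $X^r$ in place of
$X$. All weights live on one probability space, but their joint law for
different $r$ is arbitrary.

\begin{Remark}
This is the approximation of \cite[Section 3.2]{SS}. There, several independent
copies of each weight are drawn, and an index $j_r(e)$ selects one for each
pair $e$. We read the sum on the diagonal as running over these selected
weights, which is how it is used in the proofs of \cite{SS}.
\end{Remark}

Define the random functions $N_r$ and $N$ by \eqref{eq:N}, and set
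$\bar N_r:=\EE N_r$ and $\bar N:=\EE N$. That $N(\lambda)$ is measurable is
shown in the next proof.

\begin{Theorem}\label{thm:mean}
For every $z$ in the upper half plane,
\begin{equation}\label{eq:mean}
|V_r|^{-1}\,\EE\Tr(A_r-z)^{-1}\longrightarrow\EE R_A(\id).
\end{equation}
If $\bar N$ is continuous at $\lambda$, then
$\bar N_r(\lambda)\to\bar N(\lambda)$.
\end{Theorem}
\begin{proof}
The claim concerns only laws, so we may take the families $X^r$ independent of
$X$. Take any nonrandom sequence $v_r\in V_r^{(0)}$ and identify $B_r(v_r)$
with $B_r$. By Lemma~\ref{la:chart}, each admissible pair $e$ which meets
$B_\rho$ lies in $B_r$, and $X^r_e$ has the law of $X_e$. Replace $X_e^r$ by
$X_e$ for all these pairs. The resulting matrix $A_r'$ has the same law as
$A_r$.

Let $x\in B_\rho$. The row $a_r'(x,\cdot)$ is supported in $B_r$. It is
obtained from \eqref{eq:ham} by setting to zero some weights $X_{\{x,y\}}$ with
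$y\notin B_\rho$. Therefore
\[
\|a_r'(x,\cdot)-a(x,\cdot)\|
\le\Bigl(\sum_{y\notin B_\rho}X_{\{x,y\}}^2\Bigr)^{1/2}
+|\alpha|\sum_{y\notin B_\rho}|X_{\{x,y\}}| .
\]
By \eqref{eq:mom}, almost surely these are tails of convergent series for every
$x\in G$. Lemma~\ref{la:limit} gives $R_{A_r'}(v_r)\to R_A(\id)$ almost surely.
In particular $R_A(\id)$ is measurable for every $z$, and by Stieltjes
inversion so is $N(\lambda)$.

Bounded convergence now yields $\EE R_{A_r}(v_r)\to\EE R_A(\id)$. Inequality
\eqref{eq:avg} also holds with $\EE R$ in place of $R$, and choosing $v_r$ to
attain the maximum proves \eqref{eq:mean}. By Fubini's theorem, the two sides
of \eqref{eq:mean} are the Stieltjes transforms of $\bar N_r$ and $\bar N$, so
the continuity theorem applies.
\end{proof}

\subsection{Almost sure convergence}\label{sec:as}

The last theorem is stated in \cite{SS} for
$\rho(r)=\frac{\ln r}{4\ln|S|}-1$. We need only \eqref{eq:rho}.

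\begin{Theorem}\label{thm:as}
Let $G$ be an infinite, finitely generated sofic group and $A$ a random
Hamiltonian. With probability one, $N_r(\lambda)\to\bar N(\lambda)$
simultaneously at all continuity points $\lambda$ of $\bar N$.
\end{Theorem}
\begin{proof}
Fix $z$ and $r$. List the weights of the admissible pairs as
$\xi_1,\dots,\xi_n$, and put $Y_k:=\min(1,|\xi_k|)$. For fixed $x$, the map
$y\mapsto g_r(x,y)$ is injective by Lemma~\ref{la:chart}. Summing first over
$y$ and then over $x$ gives
\begin{equation}\label{eq:var}
\sum_k\EE Y_k^2\le(1+\sigma)|V_r| .
\end{equation}

Setting $\xi_k$ to zero changes $A_r$ by a matrix of rank at most $2$ and norm
at most $(1+|\alpha|)|\xi_k|$. By the resolvent identity, $(A_r-z)^{-1}$ changes
by a matrix of rank at most $2$ and norm at most
$\min\bigl(2/\eta,(1+|\alpha|)|\xi_k|/\eta^2\bigr)$. So its trace changes by at
most $CY_k/2$, where $C:=8/\eta+4(1+|\alpha|)/\eta^2$. Let $F$ be the real or
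the imaginary part of $C^{-1}\Tr(A_r-z)^{-1}$. We have shown that
$F=F_k+\Delta_k$, where $F_k$ does not involve $\xi_k$ and
$|\Delta_k|\le Y_k/2$.

Write $\EE_k$ for the conditional expectation given $\xi_1,\dots,\xi_k$. By
independence, the martingale differences of $F$ are
$d_k:=\EE_kF-\EE_{k-1}F=\EE_k\Delta_k-\EE_{k-1}\Delta_k$, and
\[
|d_k|\le1,\qquad \EE_{k-1}d_k^2\le\EE_{k-1}\Delta_k^2\le\EE Y_k^2 .
\]
Since $e^s\le1+s+s^2$ for $|s|\le1$, it follows that
$\EE_{k-1}e^{td_k}\le\exp(t^2\,\EE Y_k^2)$ for $|t|\le1$. Iterating and using
\eqref{eq:var}, we obtain $\EE e^{t(F-\EE F)}\le\exp(t^2(1+\sigma)|V_r|)$. For
$0<\kappa\le1$, Markov's inequality with $t=\pm\kappa/(2+2\sigma)$ gives
\[
\PP\bigl(|F-\EE F|\ge\kappa|V_r|\bigr)
\le2\exp\Bigl(-\frac{\kappa^2|V_r|}{4(1+\sigma)}\Bigr).
\]

As $G$ is infinite, $|V_r|\ge|B_r|\ge r$, so these bounds are summable in $r$.
By the Borel--Cantelli lemma and \eqref{eq:mean},
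$|V_r|^{-1}\Tr(A_r-z)^{-1}\to\EE R_A(\id)$ almost surely. With probability one
this holds for all $z$ in a countable dense subset of the upper half plane, and
the continuity theorem gives the claim.
\end{proof}

\section{Examples}\label{sec:ex}

Let $G$ be infinite, finitely generated and sofic.

\subsection{Long-range percolation}
Let $q\colon G\to[0,1]$ be summable with $q(g)=q(g^{-1})$. For $x\ne y$ let
$X_{\{x,y\}}$ be a Bernoulli variable with parameter $q(xy^{-1})$, and put
$X_{\{x\}}=0$. Then $\sigma=\EE\sum_y|X_{\{\id,y\}}|\le\|q\|_1$, which verifies
\eqref{eq:mom}. Theorem~\ref{thm:as} thus covers the adjacency operator
($\alpha=0$) and the Laplacian ($\alpha=1$) of the percolation graph. The
latter is the example of \cite[Section 4.1]{SS}.

\subsection{The Anderson model}
For $x\ne y$ let $X_{\{x,y\}}=1$ if $xy^{-1}\in S$ and $X_{\{x,y\}}=0$
otherwise, and let the $X_{\{x\}}$ be independent and identically distributed.
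Condition \eqref{eq:mom} puts no restriction on the potential. Hence the IDS
exists almost surely, and obeys the Pastur--Shubin formula, for every single
site distribution.

\end{document}
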